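\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ii}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\title[Kac model with an inverse-square tail]{The critical temperature of a one-dimensional Kac model with an inverse-square tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ising chain with a Kac interaction of range $(2\ga)^{-1}$ and a tail $\la/r^2$. We prove that its critical inverse temperature is $\beta_*-\kappa\ga+O(\ga^2)$, where $\beta_*$ solves $2\la\beta m_\beta^2=1$, $m_\beta$ is the mean field magnetization and $\kappa>0$ is explicit. The spontaneous magnetization stays close to $m_\beta$ in the whole ordered phase, critical point included, and we compute its first correction. This settles questions of Cassandro, Merola and Vares.
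\end{abstract}

\maketitle

\section{Introduction}

\noindent In the Ising chain studied here, two spins at distance $r$ are coupled with strength $\ga$ if $r\le(2\ga)^{-1}$ and with strength $\la/r^2$ at larger distances. When $\ga$ is small and $\beta>1$, the Kac part forces the local magnetization to be near $\pm m_\beta$, where $m_\beta$ is the positive solution of
\[
m_\beta=\tanh(\beta m_\beta).
\]
Only the tail can turn this local order into long range order. We determine the temperature at which it does.

Chains with $r^2J(r)\to\la>0$ have a phase transition \cite{FS}, and their spontaneous magnetization is either zero or at least $(2\la\beta)^{-1/2}$ \cite{ACCN}. The percolation analogues are in \cite{NS,AN}. Imbrie and Newman \cite{IN} showed that $2\la\beta_c\to1$ when $J(1)\to\infty$; see \cite{MSV,DGT} for other proofs and extensions. Recently Bhattacharya \cite{B1} proved that the bound of \cite{ACCN} is an equality at $\beta_c$, for every fixed interaction. That identity expresses the jump in terms of $\beta_c$, but does not locate $\beta_c$. Other recent work concerns the critical behaviour \cite{B2} and irregular couplings \cite{WLCY}.

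The present model is due to Cassandro, Merola and Vares \cite{CMV}. By a contour argument they proved that, if $\la\beta m_\beta^2>7$ and $\ga$ is small, the chain is ordered and its magnetization is close to $m_\beta$. They observed that $7$ cannot be replaced by a number below $1/2$, and asked whether $1/2$ can be reached. They also conjectured that the magnetization is close to $m_\beta$ for all $\beta>\beta_c(\ga,\la)$. We know of no later improvement of their bound. Let $\beta_*$ solve $\la\beta m_\beta^2=1/2$. We prove:

\smallskip
\noindent a) $\beta_c(\ga,\la)=\beta_*-\kappa\ga+O(\ga^2)$ with an explicit $\kappa>0$. So the optimal constant is $1/2$, and the endpoint $\beta_*$ itself lies in the ordered phase.

\noindent b) The magnetization tends to $m_\beta$ uniformly in $\beta\ge\beta_c(\ga,\la)$. We also find its correction of order $\ga$.

\noindent c) Block magnetizations in the plus state satisfy Gaussian bounds around $m_\beta$, down to and including $\beta_c$. All the positive external conditions considered in \cite{CMV} select this state, which was also left open there.
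\smallskip

We use the random cluster representation in place of contours. Large boxes with free boundary conditions contain a large cluster, and contracting these clusters gives a diluted chain. This kind of renormalization goes back to \cite{NS,IN}, and the form we use is close to the last step of \cite{B1}. The ordering criterion of \cite{IN,DGT} is stated for a chain whose tail exceeds the threshold by a fixed amount. To see the term $\kappa\ga$ we need an excess that vanishes with $\ga$. We therefore prove a criterion with polynomial dependence on the excess (Proposition \ref{prop:chain}), and we determine the density of the clusters with exponential precision (Proposition \ref{prop:seed}).

\section{The model}\label{sec:model}

\noindent Fix $\la>0$ and let $R=(2\ga)^{-1}$ be a large integer. Set $J(0)=0$ and
\[
J(r)=\ga\,\Ii_{[|r|\le R]}+\frac{\la}{r^2}\,\Ii_{[|r|>R]}\qquad(r\ne0).
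\]
For small $\ga$ we have $\max J=\ga$ and
\begin{equation}\label{eq:Jhat}
\hat J:=\sum_{r\in\Zz}J(r)=1+4\la\ga+O(\ga^2).
\end{equation}
For finite $\La\subset\Zz$ and $\bar\si\in\{-1,1\}^\Zz$, the Gibbs measure $\mu_\La(\cdot|\bar\si)$ is supported on the configurations equal to $\bar\si$ outside $\La$. Its weights are proportional to $e^{-\beta H_\La(\si|\bar\si)}$, where
\[
H_\La(\si|\bar\si)=-\frac12\sum_{x,y\in\La}J(x-y)\si_x\si_y-\sum_{x\in\La,\,y\notin\La}J(x-y)\si_x\bar\si_y .
\]
We write $\mu^+_\La$ when $\bar\si\equiv1$, and $\mu_\La^0$ for the free measure, obtained by putting $\bar\si\equiv0$. Let
\[
\mu^+=\lim_{\La\uparrow\Zz}\mu_\La^+,\qquad M(\beta)=\mu^+(\si_0),\qquad \beta_c=\beta_c(\ga,\la)=\inf\{\beta:M(\beta)>0\}.
\]
The average spin in a finite set $V$ and the local field at $x$ are
\[
s_V=\frac1{|V|}\sum_{x\in V}\si_x,\qquad h_x=\sum_yJ(x-y)\si_y .
\]

For $\beta>1$ put $a_\beta=\beta(1-m_\beta^2)$, which lies in $(0,1)$. Differentiating the mean field equation gives
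\begin{equation}\label{eq:deriv}
\frac{d}{d\beta}\ln(\beta m_\beta^2)=\frac{1+a_\beta}{\beta(1-a_\beta)}>0 .
\end{equation}
Hence there is a unique $\beta_*=\beta_*(\la)>1$ with $2\la\beta_*m_{\beta_*}^2=1$. We write $a_*=a_{\beta_*}$. Finally, with $u=\Ii_{[-1/2,1/2]}$ and $0\le a<1$, let
\[
K(a)=\sum_{j\ge2}a^{j-2}u^{*j}(0)=\frac1\pi\int_{\mathbb R}\frac{\sin^2v}{v(v-a\sin v)}\,dv .
\]

\begin{thm}\label{thm:main}
Let $\la>0$ and let $\ga\to0$.

\noindent a) The critical inverse temperature satisfies
\[
\beta_c(\ga,\la)=\beta_*-\kappa\ga+O(\ga^2),\qquad
\kappa=\frac{2\beta_*a_*}{1+a_*}\big(4\la-a_*K(a_*)\big)>0 .
\]
b) For every $\beta_1>\beta_*$, uniformly in $\beta\in[\beta_c(\ga,\la),\beta_1]$,
\begin{equation}\label{eq:expansion}
M(\beta)=m_\beta+\frac{a_\beta m_\beta}{1-a_\beta}\big(4\la-a_\beta K(a_\beta)\big)\ga+O(\ga^2).
\end{equation}
c) We have $\sup_{\beta\ge\beta_c(\ga,\la)}|M(\beta)-m_\beta|\to0$. For fixed $\beta$, $M(\beta)\to m_\beta$ if $\beta\ge\beta_*$, while $M(\beta)=0$ for all small $\ga$ if $\beta<\beta_*$.
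\end{thm}

\noindent{\bf Remark.} Theorem 2.1 of \cite{CMV} says that, for $\bar b>7$ and small $\ga$, $\beta_c$ is at most the solution of $\la\beta m_\beta^2=\bar b$, and that $M\to m_\beta$ above that value. By Theorem \ref{thm:main}, this holds if and only if $\bar b\ge1/2$. The case $\bar b=1/2$ depends on the sign of $\kappa$.

\begin{thm}\label{thm:typical}
a) Given $\la>0$ and $\beta_1>\beta_*$, there is $c>0$ such that for all small $\ga$, all $\beta\in[\beta_c(\ga,\la),\beta_1]$, all finite $V\subset\Zz$ and all $\psi>0$,
\[
\mu^+\big(|s_V-m_\beta|\ge\psi\big)\le2\exp\big(-c\,\psi^2\min\{|V|,\ga^{-1}\}\big).
\]
b) Suppose that for some $\alpha>0$ and some integer $L\ge1$, the average of $\bar\si$ over each block $[jL,(j+1)L)$, $j\in\Zz$, is at least $\alpha$. Then, for all $\beta$, $\ga$ and $\la$, $\mu_\La(\cdot|\bar\si)\to\mu^+$ along intervals $\La\uparrow\Zz$.
\end{thm}

The class $\mathcal S^+$ of external conditions in \cite{CMV} satisfies the hypothesis of b).

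We use the Griffiths and FKG inequalities and their usual consequences. The state $\mu^+$ is translation invariant, extremal and stochastically dominated by every $\mu_\La^+$. It satisfies $\mu^+(\si_x\si_y)\to M^2$ as $|x-y|\to\infty$. The function $M$ is nondecreasing and right continuous. We also use the theorem of \cite{ACCN}: for a translation invariant ferromagnetic chain with $r^2J(r)\to\la$, in our normalization,
\begin{equation}\label{eq:ACCN}
M(\beta)=0\quad\text{or}\quad2\la\beta M(\beta)^2\ge1 .
\end{equation}
No result of \cite{CMV,IN,B1} is used.

The paper is organized as follows. Section \ref{sec:coarse} fixes the scales and states a finite volume criterion for order, Theorem \ref{thm:crit}. Section \ref{sec:crit} reduces it to two propositions. The one on the diluted chain is proved in Section \ref{sec:chain}, and the estimates on the Kac model are proved in Section \ref{sec:basic}. Section \ref{sec:expansion} derives Theorem \ref{thm:main} and Theorem \ref{thm:typical} a). The appendices contain two computations and the proof of Theorem \ref{thm:typical} b).

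\section{Coarse graining}\label{sec:coarse}

\noindent Fix $1<\beta_0<\beta_*<\beta_1$. Unless stated otherwise, $\beta\in[\beta_0,\beta_1]$ and $\ga$ is small. The positive constants $c,C$ may change from line to line. They depend only on $\la,\beta_0,\beta_1$, as do the constants in $O(\cdot)$ and the required smallness of $\ga$.

Choose $\delta>0$ and $\rho<1$ such that, for all $\beta\in[\beta_0,\beta_1]$,
\begin{equation}\label{eq:delta}
m_\beta\ge4\delta,\qquad
\frac{d}{dh}\tanh(\beta h)\le\rho\ \text{ for }h\ge m_\beta-3\delta,\qquad
2\la\beta_1(m_{\beta_1}-2\delta)^2>1 .
\end{equation}
This is possible because $a_\beta<1$. Then choose an integer $n\ge3/\delta$ so large that, for the same $\beta$,
\begin{equation}\label{eq:n}
\beta':=(1-2/n)\beta>1,\qquad m_{\beta'}^2\ge m_\beta^2-\delta^2 .
\end{equation}

\noindent{\bf Notation.} Intervals are intervals of integers. Let $\ell=\lfloor R/n\rfloor$. The intervals $U_i=[i\ell,(i+1)\ell)$ are called \emph{cells}, and $s_i=s_{U_i}$.
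\smallskip

At most $2\ell\le(n\ga)^{-1}$ sites of $[x-R,x+R]$ lie in cells not contained in that interval, and the tail of $J$ has mass $O(\ga)$. Therefore
\begin{equation}\label{eq:field}
s_i\ge m_\beta-\delta\ \text{ for all cells meeting }[x-R,x+R]\quad\Longrightarrow\quad h_x\ge m_\beta-2\delta .
\end{equation}
Local order is expressed by the next lemma, proved in Section \ref{sec:basic}.

\begin{lemma}\label{lem:cells}
There are constants $D\ge2n$ and $c_0>0$ with the following property. Let $\mu$ be the Ising measure with couplings $\beta J$ and arbitrary nonnegative external fields on a finite set containing $U_{i-D},\dots,U_{i+D}$. Then
\[
\mu\big(s_is_j<(m_\beta-\delta)^2\big)\le e^{-c_0/\ga}\qquad\text{for }j=i\text{ and }j=i+1 .
\]
\end{lemma}

We now introduce two exponentially long intervals:
\[
k=\lfloor e^{c_0/(10\ga)}\rfloor,\qquad \Delta=[0,k\ell),\qquad B=[0,k^2\ell).
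\]
They do not depend on $\beta$. Note that $e^{-c_0/\ga}\le k^{-10}$, $\ell\le k$, and
\begin{equation}\label{eq:boundary}
\sum_{x\in\Delta,\,y\notin\Delta}J(x-y)=2\sum_{r\ge1}\min\{r,|\Delta|\}J(r)\le C(R+\ln|\Delta|)\le C\ell .
\end{equation}

\begin{defin}
The finite volume magnetization is $\bar m=\bar m(\beta)=\mu^+_\Delta(s_\Delta)$.
\end{defin}

It is continuous in $\beta$, and $M\le\bar m$. By sending the fields outside $\Delta$ to $+\infty$, we see that Lemma \ref{lem:cells} applies to $\mu_\Delta^+$ for every $i$. The cells outside $\Delta$ have $s_i=1$. So, except with probability $Ck^{-9}$, all cells have $s_i\ge m_\beta-\delta$. With \eqref{eq:field} this gives
\begin{equation}\label{eq:plusbox}
\mu_\Delta^+\big(h_x<m_\beta-2\delta\big)\le Ck^{-9}\quad(x\in\Delta),\qquad\bar m\ge m_\beta-2\delta .
\end{equation}

The quantity $\bar m$ decides whether the chain is ordered, up to an exponentially small window.

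\begin{thm}\label{thm:crit}
There is $c>0$ such that, with $\eps=e^{-c/\ga}$:

\noindent a) if $2\la\beta\bar m^2\ge1+\eps$, then $M>0$;

\noindent b) if $M>0$, then $2\la\beta\bar m^2\ge1$ and $\bar m-\eps\le M\le\bar m$.
\end{thm}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\subsection{Clusters and seeds}
On a finite graph with weights $W_e\ge0$, the random cluster (FK) measure gives a set $\omega$ of open edges a probability proportional to
\[
2^{\#\text{clusters of }\omega}\prod_{e\in\omega}(1-e^{-W_e})\prod_{e\notin\omega}e^{-W_e}.
\]
We need the following standard facts; see \cite{G}.
\begin{itemize}
\item[(F1)] The measure is stochastically increasing in the weights.
\item[(F2)] Given the states of some edges, the remaining edges have the FK law of the graph in which the given open edges are contracted and the given closed edges are deleted. This law is stochastically increasing in the given states. Parallel edges may be merged by adding their weights.
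\item[(F3)] The restrictions of $\omega$ to vertex disjoint subgraphs jointly dominate independent FK configurations on those subgraphs.
\item[(F4)] Let $\phi_\La$ be the FK measure on $\La$ with $W_{xy}=2\beta J(x-y)$. Giving independent fair signs to its clusters produces $\mu_\La^0$. In particular $\mu_\La^0(\si_x\si_y)=\phi_\La(x\leftrightarrow y)$.
\end{itemize}

Call the cell $U_i\subset B$ \emph{inner} if $D\le i<k^2-D$, and set $\theta=\bar m-k^{-1/4}$.

\begin{defin}[seed]
A seed of an edge configuration on $B$ is a cluster $S$ such that $|S|\ge\theta|B|$ and $|S\cap U_i|\ge\delta\ell$ for every inner cell $U_i$.
\end{defin}

\begin{prop}\label{prop:seed}
$\phi_B(\text{there is no seed})\le Ck^{-1/4}$.
\end{prop}

The proof is in Section \ref{sec:basic}.

\subsection{The diluted chain}
Let $N\ge100$ be an integer and let $\zeta\in(0,1)$. Declare the sites of $\Zz$ \emph{active} independently, with a common probability at least $1-\zeta$. On the active sites of a finite interval $I$, take the FK measure with weights
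\begin{equation}\label{eq:weights}
W_{ij}=\ln\frac1\zeta\quad\text{if }|i-j|=1,\qquad W_{ij}=\frac{1+100/N}{(|i-j|+1)^2}\quad\text{if }|i-j|\ge2 .
\end{equation}
Let $\Pp_I$ be the joint law of sites and edges. Inactive sites belong to no cluster.

\begin{prop}\label{prop:chain}
If $\zeta\le N^{-56}$, then $\Pp_{[0,L]}(0\leftrightarrow L)\ge1-\zeta^{1/4}$ for every $L\ge0$.
\end{prop}

The proof is in the next section.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $B_i=B+i|B|$ and $\La=B_0\cup\dots\cup B_L$. Suppose that $B_i$ and $B_j$ contain seeds $S_i$ and $S_j$, and consider the total weight
\[
\widetilde W_{ij}=2\beta\sum_{x\in S_i,\,y\in S_j}J(x-y).
\]
If $|i-j|\ge2$, then $R<|x-y|\le(|i-j|+1)|B|$ in this sum, so
\[
\widetilde W_{ij}\ge\frac{2\la\beta\theta^2}{(|i-j|+1)^2}.
\]
If $|i-j|=1$, number the cells of each box starting from the common boundary. The cells with numbers $v,v'\in(D,k]$ in the two boxes are inner, and their points are at distances between $R$ and $(v+v')\ell$, the value $R$ excluded. Hence
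\[
\widetilde W_{ij}\ge2\la\beta\delta^2\sum_{D<v,v'\le k}(v+v')^{-2}\ge c_1\ln k
\]
for a constant $c_1\in(0,1/4)$.

Put $\zeta=k^{-c_1}$ and $N=\lfloor\zeta^{-1/56}\rfloor$. Choose $c$ so small that $\eps=e^{-c/\ga}$ satisfies
\[
\eps\ge100/N+4\la\beta_1k^{-1/4},\qquad\eps\ge k^{-1/4}+\zeta^{1/4}.
\]
Assume $2\la\beta\bar m^2\ge1+\eps$. Then $2\la\beta\theta^2\ge1+100/N$, so the weights $\widetilde W_{ij}$ are at least those in \eqref{eq:weights}.

By (F4), $|B|^2\mu^0_\La(s_{B_0}s_{B_L})$ is the expected number of connected pairs in $B_0\times B_L$. Its conditional expectation given the edges inside the boxes is increasing in those edges, by (F2). By (F3) we get a lower bound by sampling those edges from independent copies of $\phi_B$. Call $i$ active if $B_i$ then contains a seed, and select one by a fixed rule. By Proposition \ref{prop:seed}, sites are active independently with probability at least $1-\zeta$. Now delete the edges between boxes that do not join two selected seeds, and lower the remaining weights to \eqref{eq:weights}. By (F1), (F2) and Proposition \ref{prop:chain},
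\[
\mu^+(s_{B_0}s_{B_L})\ge\mu^0_\La(s_{B_0}s_{B_L})\ge\theta^2\,\Pp_{[0,L]}(0\leftrightarrow L)\ge\theta^2(1-\zeta^{1/4}).
\]
Letting $L\to\infty$ gives $M\ge\theta(1-\zeta^{1/4})\ge\bar m-\eps$, which is positive by \eqref{eq:plusbox}. This proves a), and it proves the lower bound on $M$ in b) when $2\la\beta\bar m^2\ge1+\eps$.

If $M>0$, then \eqref{eq:ACCN} gives $1\le2\la\beta M^2\le2\la\beta\bar m^2$. If moreover $2\la\beta\bar m^2<1+\eps$, it follows that $\bar m^2\le(1+\eps)M^2$, and again $M\ge\bar m-\eps$.
\end{proof}

\section{Proof of Proposition \ref{prop:chain}}\label{sec:chain}

\noindent Write $\omega_I$ for the set of open edges with both ends in $I$. Let $I_1,\dots,I_p$ be disjoint subintervals of $I$. Let $A_j$ be an event determined by the sites and edges of $I_j$ and decreasing in the edges. Applying (F3) given the active sites, and then averaging, we obtain
\begin{equation}\label{eq:product}
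\Pp_I(A_1\cap\dots\cap A_p)\le\Pp_{I_1}(A_1)\cdots\Pp_{I_p}(A_p).
\end{equation}

\begin{defin}[sound interval]
The interval $[x,y]$ is sound if $x$ is active and its cluster $\mathcal C$ in $\omega_{[x,y]}$ satisfies
\[
\big|[z,y]\setminus\mathcal C\big|\le\frac3N\big|[z,y]\big|\qquad\text{for every }z\in[x,y].
\]
\end{defin}

This event is increasing in the edges. Taking $z=y$ shows that it implies $x\leftrightarrow y$. Put $g=\zeta^{1/4}$. We prove by induction on $L$ that
\begin{equation}\label{eq:induction}
\Pp_{[0,L]}\big([0,L]\text{ is not sound}\big)\le g .
\end{equation}
The case $L=0$ is clear. Let $L\ge1$, assume \eqref{eq:induction} for all shorter intervals, and write $\Pp=\Pp_{[0,L]}$.

For $0\le t<L$, let $E_t$ be the event that $[0,t]$ is sound and that $[0,t']$ is not sound for any $t'\in(t,L]$. If $[0,L]$ is not sound, then either $0$ is inactive or some $E_t$ occurs. We fix $t$ and estimate $\Pp(E_t)$.

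\medskip
\noindent{\em Step 1: good scales.}
Let $r=\min\{t+1,L-t\}$ and $q=\lfloor\log_Nr\rfloor$. For $1\le j\le q$ set
\[
I_j=[t+N^{j-1},\,t+N^j]\subset[t+1,L].
\]
Let $\mathcal C_j$ be the cluster of $t+N^j$ in $\omega_{I_j}$. Call $j$ \emph{good} if $I_j$ is sound and $|I_j\setminus\mathcal C_j|\le N^{j-2}$, and \emph{bad} otherwise. Being good is increasing in the edges. Let $Z$ be the number of bad indices.

Apply the induction hypothesis and \eqref{eq:product} to the intervals $[z,t+N^j]$. Each $z\in I_j$ then lies outside $\mathcal C_j$ with $\Pp_{I_j}$-probability at most $g$. By Markov's inequality,
\[
\Pp_{I_j}(j\text{ is bad})\le g+N^2g\le2N^2g .
\]
Intervals $I_j$ whose indices have the same parity are disjoint. So by \eqref{eq:product}, any $p$ given indices are all bad with probability at most $(2N^2g)^{p/2}$. Expanding $\prod_j(1+4N^4\Ii_{[j\text{ bad}]})$ and using $\sqrt g\le N^{-7}$, we get
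\begin{equation}\label{eq:Z}
\Ee\big[(2N^2)^{2Z}\big]\le\big(1+4N^4\sqrt{2N^2g}\big)^q\le(1+6N^{-2})^q\le N^{q/N}.
\end{equation}

\medskip
\noindent{\em Step 2: edges that must be closed.}
Let $\mathcal F$ be the $\si$-algebra generated by the active sites, $\omega_{[0,t]}$ and $\omega_{[t+1,L]}$. We work on the $\mathcal F$-measurable event that $[0,t]$ is sound. Let $\mathcal C^-$ be the cluster of $0$ in $\omega_{[0,t]}$, and let $T$ be the union of the $\mathcal C_j$ with $j$ good. Let $\mathcal E$ consist of the edges from $\mathcal C^-$ to $T\setminus\{t+1\}$, together with $\{t,t+1\}$ if $t+1$ is active.

We claim that on $E_t$ all edges of $\mathcal E$ are closed. If $\{t,t+1\}$ is open, then $[0,t+1]$ is sound. Suppose next that an open edge joins $\mathcal C^-$ to $\mathcal C_j$, with $j$ good. Then the cluster of $0$ in $\omega_{[0,t+N^j]}$ contains $\mathcal C^-\cup\mathcal C_j$, and we check that $[0,t+N^j]$ is sound.
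\begin{itemize}
\item For $z\in I_j$, the required inequality holds because $I_j$ is sound.
\item For $t<z<t+N^{j-1}$, the number of missing sites in $[z,t+N^j]$ is at most $N^{j-1}+N^{j-2}\le\frac3N(N^j-N^{j-1})$.
\item For $z\le t$, add the inequalities for $[z,t]$ and $[t+1,t+N^j]$.
\end{itemize}
Both cases contradict $E_t$, which proves the claim.

If $j$ and $j+1$ are good, then $\mathcal C_j$ and $\mathcal C_{j+1}$ share the point $t+N^j$. Thus $T$ is a union of at most $Z+1$ connected sets. Whatever the other edges are, opening edges of $\mathcal E$ lowers the number of clusters by at most $Z+2$. The definition of the FK measure then gives
\begin{equation}\label{eq:closed}
\Pp(E_t\,|\,\mathcal F)\le2^{Z+2}\exp\Big(-\sum_{e\in\mathcal E}W_e\Big).
\end{equation}

\medskip
\noindent{\em Step 3: their total weight.}
Put $b=(1+100/N)(1-3/N)$, so that $1+94/N\le b\le2$. Let $t+v\in T$ with $v\ge2$. Since $[0,t]$ is sound, summation by parts gives
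\[
\sum_{x\in\mathcal C^-}W_{x,t+v}\ge b\sum_{i=0}^t\frac1{(i+v+1)^2}\ge b\Big(\frac1{v+1}-\frac1r\Big).
\]
There are at most $r$ such $v$. The sum of $1/(v+1)$ over all $2\le v\le N^q$ is at least $q\ln N-2$. We restrict it to $t+v\in T$, treating each range $N^{j-1}<v\le N^j$ separately. The loss is at most $\ln N$ if $j$ is bad, and at most $1/N$ if $j$ is good. So the edges from $\mathcal C^-$ to $T\setminus\{t+1\}$ have total weight at least
\[
b\Big((q-Z)\ln N-\frac qN-3\Big)\ge\Big(1+\frac{90}N\Big)q\ln N-2Z\ln N-6 .
\]
Including the edge $\{t,t+1\}$ when it is present, \eqref{eq:closed} becomes
\[
\Pp(E_t\,|\,\mathcal F)\le4e^6\,(2N^2)^Z\,N^{-(1+90/N)q}\,\big(\zeta+\Ii_{[t+1\text{ inactive}]}\big).
\]

\medskip
\noindent{\em Step 4: summation.}
By the Cauchy--Schwarz inequality, \eqref{eq:Z} and $N^q>r/N$,
\[
\Pp(E_t)\le8e^6\sqrt\zeta\,N^{-(1+50/N)q}\le8e^6N^2\sqrt\zeta\;r^{-1-50/N}.
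\]
Each value of $r$ comes from at most two values of $t$, and $\sum_{r\ge1}r^{-1-50/N}\le N$. Since $16e^6\le N^2$ and $\zeta\le N^{-56}$,
\[
\Pp\big([0,L]\text{ is not sound}\big)\le\zeta+N^5\sqrt\zeta\le\zeta^{1/4}.
\]
This completes the induction and the proof. \qed

\section{Basic estimates}\label{sec:basic}

\centerline{\em Local order}
\smallskip

\noindent We first bound a correlation in a model with finitely many cells. Griffiths' inequality then turns this into an exponential estimate for the true model.

\begin{proof}[Proof of Lemma \ref{lem:cells}]
Let $\langle\cdot\rangle'$ denote the Ising model without fields on $D$ consecutive cells, numbered $1,\dots,D$, with the following couplings (inverse temperature included). Two spins in $U_i$ and $U_j$ have coupling $\beta'/((2n-1)\ell)$ if $|i-j|<n$, and $0$ otherwise. Coupled spins are within distance $R$. Since $(2n-1)\ell\ga\to1-1/(2n)$, their coupling is at most $(1-1/n)\beta\ga$.

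By Stirling's formula, the profile $s=(s_1,\dots,s_D)$ has weight proportional to $\exp(-\ell\Phi(s)+O(D\ln\ell))$. Here
\[
\Phi(s)=\sum_i\big(\varphi(s_i)-\varphi(m_{\beta'})\big)+\frac{\beta'}{4(2n-1)}\sum_{|i-j|<n}(s_i-s_j)^2+\Phi_\partial(s),
\]
\[
\varphi(v)=\frac{1+v}2\ln(1+v)+\frac{1-v}2\ln(1-v)-\frac{\beta'v^2}2 .
\]
The term $\Phi_\partial\in[0,\beta'n]$ accounts for the neighbours missing at the two ends. The minima of $\varphi$ are at $\pm m_{\beta'}$, and the constant profile $m_{\beta'}$ has $\Phi\le\beta'n$. There are $(\ell+1)^D$ profiles. So for fixed $D$ and small $\ga$, we have $\Phi\le\beta'n+1$ with probability at least $1-\delta^2/2$.

Call $i<D$ \emph{irregular} if $\min\{s_i^2,s_is_{i+1}\}<m_{\beta'}^2-\delta^2$. By compactness, each irregular index contributes at least $c>0$ to $\Phi$, with $c$ independent of $D$. Fix $D\ge2n$ so large that $(\beta'n+1)/c\le\delta^2(D-1)/2$ for all $\beta$. Averaging over $i$, we find an index that is irregular with probability at most $\delta^2$. For this index and $j\in\{i,i+1\}$, \eqref{eq:n} gives
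\begin{equation}\label{eq:corr}
\langle s_is_j\rangle'\ge m_{\beta'}^2-3\delta^2\ge m_\beta^2-4\delta^2 .
\end{equation}

Now let $\mu$, $i$ and $j$ be as in the lemma. Translate the $D$ cells so that the index just found becomes $i$. Put $\tau=\beta\ga/(2n)$, and let $\tilde\mu$ be proportional to $e^{-\tau\ell^2s_is_j}\mu$. This tilt lowers each coupling between $U_i$ and $U_j$ by at most $2\tau=\beta\ga/n$. Hence $\tilde\mu$ is ferromagnetic, has nonnegative fields, and has couplings at least those of $\langle\cdot\rangle'$. By the inequalities of Jensen and Griffiths and by \eqref{eq:corr},
\[
\mu\big(e^{-\tau\ell^2s_is_j}\big)=\frac1{\tilde\mu(e^{\tau\ell^2s_is_j})}\le e^{-\tau\ell^2\tilde\mu(s_is_j)}\le e^{-\tau\ell^2(m_\beta^2-4\delta^2)} .
\]
Since $(m_\beta-\delta)^2\le m_\beta^2-7\delta^2$, Markov's inequality bounds the probability in the lemma by $e^{-3\delta^2\tau\ell^2}\le e^{-c_0/\ga}$.
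\end{proof}

\centerline{\em The magnetization of a free box}
\smallskip

\noindent Let $G^\pm$ be the event that $\pm s_i\ge m_\beta-\delta$ for all inner cells of $B$. By Lemma \ref{lem:cells},
\begin{equation}\label{eq:G}
\mu_B^0(G^+\cup G^-)\ge1-2k^{-8}.
\end{equation}

\begin{lemma}\label{lem:free}
The measure $\nu=\mu_B^0(\cdot\,|\,G^+)$ satisfies $\nu(|s_B-\bar m|)\le Ck^{-1/2}$.
\end{lemma}

\begin{proof}
We use Dobrushin's coupling argument \cite{D}. Split $B$ into $k$ translates of $\Delta$, and let $\Delta(x)$ be the one containing $x$. Let $\nu'$ be the product of the plus measures in these translates. Among the couplings $(\si,\si')$ of $\nu$ and $\nu'$, choose one that minimizes $\sum_{x\in B}d_x$, where $d_x=\Pp(\si_x\ne\si'_x)$.

Let $p_x(\si)$ and $p_x'(\si')$ be the conditional probabilities of a plus spin at $x$ given the other spins, under $\nu$ and $\nu'$. Resampling the two spins at $x$ from the optimal coupling of these conditional laws preserves both marginals and every $d_y$ with $y\neq x$. By minimality,
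\[
d_x\le\Ee\,|p_x(\si)-p'_x(\si')| .
\]

We have $p'_x=(1+\tanh\beta h'_x)/2$, where $h_x'$ is computed from $\si'$ in $\Delta(x)$ and from plus spins outside $\Delta(x)$. Similarly $p_x=(1+\tanh\beta h_x)/2$, unless the flipped configuration $\si^x$ is outside $G^+$. In that case $\si^x\notin G^+\cup G^-$. Since $\mu^0_B(\si)\le e^{2\beta\hat J}\mu_B^0(\si^x)$, \eqref{eq:G} shows that this exception has probability at most $Ck^{-8}$.

Suppose that $x$ is at distance at least $3D\ell$ from $B^c$. Then $h_x\ge m_\beta-2\delta$ by \eqref{eq:field}. By \eqref{eq:plusbox}, the same bound holds for $h'_x$ except with probability $Ck^{-9}$. Outside these exceptional events, $|p_x-p_x'|\le\frac\rho2|h_x-h_x'|$ by \eqref{eq:delta}. Hence
\[
d_x\le\rho\sum_{y\in B}J(x-y)d_y+\sum_{y\notin\Delta(x)}J(x-y)+Ck^{-8}.
\]
For the at most $6D\ell$ remaining sites we use $d_x\le1$. Summing over $x$ and using \eqref{eq:boundary}, we get $(1-\rho\hat J)\sum_xd_x\le Ck\ell$. Thus $\Ee|s_B(\si)-s_B(\si')|\le C/k$.

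Under $\nu'$, $s_B$ is the average of $k$ independent variables in $[-1,1]$ with mean $\bar m$. So $\nu'(|s_B-\bar m|)\le k^{-1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
Sample $\omega$ from $\phi_B$ and list its clusters $S_1,S_2,\dots$ in order of decreasing size, breaking ties by a fixed rule. Give them independent fair signs, and call the resulting spin configuration $\si^{(0)}$. For $1\le j\le|B|$, obtain $\si^{(j)}$ from $\si^{(j-1)}$ by flipping $S_j$, which is empty if there are fewer than $j$ clusters. By (F4) every $\si^{(j)}$ has law $\mu_B^0$, and $\si^{(|B|)}=-\si^{(0)}$.

By \eqref{eq:G}, Lemma \ref{lem:free} and spin flip symmetry, the following two statements hold except with probability $2(|B|+1)k^{-8}+C(1+1/\delta)k^{-1/4}\le Ck^{-1/4}$:
\begin{itemize}
\item every $\si^{(j)}$ belongs to $G^+\cup G^-$;
\item if $j\le1/\delta$ and $\si^{(j)}\in G^\pm$, then $\pm s_B(\si^{(j)})\ge\theta$.
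\end{itemize}
Assume both. The sequence starts in one of $G^+,G^-$ and ends in the other, so some step $j$ passes from one to the other. Then $S_j$ has at least $(m_\beta-\delta)\ell\ge3\delta\ell$ points in every inner cell. In particular $|S_j|\ge\delta|B|$, which forces $j\le1/\delta$. The second statement now gives
\[
2|S_j|/|B|=|s_B(\si^{(j)})-s_B(\si^{(j-1)})|\ge2\theta .
\]
So $S_j$ is a seed.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:typical}}\label{sec:expansion}

\noindent In the first two subsections we assume that $\beta\in[\beta_0,\beta_1]$ and $M(\beta)>0$. We write $\langle\cdot\rangle$ for expectation under $\mu^+$, $\|\cdot\|_p$ for the norm of $L^p(\mu^+)$, and
\[
m=m_\beta,\qquad a=a_\beta,\qquad\xi_x=h_x-m,\qquad t_x=\tanh(\beta h_x).
\]

\subsection{Concentration}
Couple $\si\sim\mu^+$ and $\si'\sim\mu_\Delta^+$ so that $\si\le\si'$. By Theorem \ref{thm:crit} b) and \eqref{eq:boundary}, the nonnegative differences $h_x(\si')-h_x(\si)$ satisfy
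\[
\frac1{|\Delta|}\sum_{x\in\Delta}\Ee\big[h_x(\si')-h_x(\si)\big]\le\hat J(\bar m-M)+\frac Ck\le e^{-c/\ga}.
\]
Markov's inequality, \eqref{eq:plusbox} and translation invariance give
\begin{equation}\label{eq:apriori}
\mu^+(h_0<m-3\delta)\le e^{-c/\ga}.
\end{equation}

For a bounded function $F$, let $F_y^\pm$ be its values with $\si_y$ set to $\pm1$, and let $\nabla_yF=(F_y^+-F_y^-)/2$. Given the other spins, $\si_y$ has mean $t_y$. Therefore
\begin{equation}\label{eq:ibp}
\langle(\si_y-t_y)F\rangle=\langle(1-t_y^2)\nabla_yF\rangle .
\end{equation}
The next lemma is a moment form of an argument of Chatterjee \cite{Ch}.

\begin{lemma}\label{lem:moments}
Let $w\in\ell^1(\Zz)$ be nonnegative and let $f=\sum_yw_y(\si_y-t_y)$. Then $\|f\|_p^2\le Cp\sum_yw_y^2$ for every even $p\ge2$.
\end{lemma}

\begin{proof}
We have $|\nabla_yf|\le w_y+\beta(J*w)_y$, and
\[
|\nabla_y(f^{p-1})|\le(p-1)|\nabla_yf|\big((f_y^+)^{p-2}+(f_y^-)^{p-2}\big).
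\]
Also, $1-t_y^2$ is at most four times the conditional probability of either value of $\si_y$. So \eqref{eq:ibp} with $F=f^{p-1}$ gives
\[
\langle f^p\rangle\le4p\sum_yw_y\big(w_y+\beta(J*w)_y\big)\langle f^{p-2}\rangle\le4p(1+\beta\hat J)\Big(\sum_yw_y^2\Big)\|f\|_p^{p-2}.\qedhere
\]
\end{proof}

Write
\begin{equation}\label{eq:xi}
\xi_x=\sum_yJ(x-y)(\si_y-t_y)+\sum_yJ(x-y)(t_y-m)+(\hat J-1)m .
\end{equation}
By \eqref{eq:delta}, $|t_y-m|\le\rho|\xi_y|+2\,\Ii_{[h_y<m-3\delta]}$. Lemma \ref{lem:moments} with $w=J$, \eqref{eq:apriori} and translation invariance give
\[
\|\xi_0\|_p\le C\sqrt{p\ga}+\rho\hat J\|\xi_0\|_p+Ce^{-c/(p\ga)}+C\ga .
\]
Since $e^{-c/v}\le C\sqrt v$ for all $v>0$, we conclude that
\begin{equation}\label{eq:Lp}
\|\xi_0\|_p\le C\sqrt{p\ga}\qquad\text{for every even }p\ge2 .
\end{equation}
Apply Lemma \ref{lem:moments} again with $w=\Ii_V/|V|$, and use $|t_y-m|\le\beta|\xi_y|$. This yields
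\begin{equation}\label{eq:sV}
\|s_V-m\|_p\le C\sqrt{p/|V|}+C\sqrt{p\ga}\qquad\text{for every even }p\ge2 .
\end{equation}

\subsection{The first correction}
By Taylor's formula, for a bounded coefficient $a_3$,
\begin{equation}\label{eq:taylor}
t_x=m+a\xi_x+r_x,\qquad r_x=-\beta am\,\xi_x^2+a_3\xi_x^3+O(\xi_x^4).
\end{equation}
By \eqref{eq:Lp}, $\|r_x\|_2\le C\ga$ and $\langle\xi_x^4\rangle\le C\ga^2$. Since $a\hat J\le\rho\hat J<1$, the kernel
\[
w=\sum_{j\ge1}a^{j-1}J^{*j}
\]
satisfies $\sum_yw_y\le C$. Substituting \eqref{eq:taylor} in \eqref{eq:xi} and solving for $\xi$, we get $\xi_0=X+Y$, where
\[
X=\sum_yw_y(\si_y-t_y),\qquad Y=\sum_yw_yr_y+\frac{(\hat J-1)m}{1-a\hat J}.
\]
Here $\langle X\rangle=0$ and $\|Y\|_2\le C\ga$. It follows that
\begin{equation}\label{eq:first}
\langle\xi_0\rangle=O(\ga),\qquad\langle1-t_y^2\rangle=1-m^2+O(\ga),\qquad\langle(1-t_y^2)\xi_z\rangle=O(\ga),
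\end{equation}
uniformly in $y$ and $z$. For the last bound, use $1-t_y^2=1-m^2+O(|\xi_y|)$.

\smallskip
\noindent{\em Third moments.} We have $\nabla_y(\xi_z^2)=2J(z-y)(\xi_z+O(\ga))$. By \eqref{eq:ibp} and \eqref{eq:first},
\[
|\langle X\xi_z^2\rangle|\le C\ga\sum_yw_yJ(z-y)\le C\ga^2 .
\]
Also $|\langle Y\xi_z^2\rangle|\le\|Y\|_2\|\xi_z\|_4^2\le C\ga^2$. Thus, uniformly in $z$,
\begin{equation}\label{eq:third}
\langle\xi_0\xi_z^2\rangle=O(\ga^2).
\end{equation}

\noindent{\em Second moment.} By \eqref{eq:taylor}, \eqref{eq:first} and \eqref{eq:third}, $\langle Y\xi_0\rangle=O(\ga^2)$. Since $\nabla_y\xi_0=J(y)$, \eqref{eq:ibp} gives $\langle X\xi_0\rangle=\sum_yw_yJ(y)\langle1-t_y^2\rangle$. In Appendix \ref{app:comp} we check that
\begin{equation}\label{eq:lattice}
\sum_yw_yJ(y)=\sum_{j\ge2}a^{j-2}J^{*j}(0)=K(a)\ga+O(\ga^2).
\end{equation}
Therefore $\langle\xi_0^2\rangle=(1-m^2)K(a)\ga+O(\ga^2)$.

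\smallskip
Now take expectations in \eqref{eq:taylor}. Since $\langle t_0\rangle=M$, $\langle\xi_0\rangle=\hat JM-m$ and $\beta(1-m^2)=a$,
\[
M-m=a(\hat JM-m)-a^2mK(a)\ga+O(\ga^2).
\]
By \eqref{eq:Jhat} and \eqref{eq:first}, $\hat JM-m=M-m+4\la m\ga+O(\ga^2)$. This proves \eqref{eq:expansion}, uniformly over all $\beta\in[\beta_0,\beta_1]$ with $M(\beta)>0$.

\subsection{The critical point}
By \eqref{eq:delta}, \eqref{eq:plusbox} and Theorem \ref{thm:crit} a), $M(\beta_1)>0$. On the other hand $M(\beta_0)=0$. Otherwise \eqref{eq:expansion} and \eqref{eq:ACCN} would give $2\la\beta_0m_{\beta_0}^2\ge1-O(\ga)$, which is false for small $\ga$. So $\beta_c\in[\beta_0,\beta_1]$.

Right continuity and \eqref{eq:ACCN} give $2\la\beta_cM(\beta_c)^2\ge1$. In particular $M(\beta_c)>0$ and $\beta_c>\beta_0$. Hence \eqref{eq:expansion} and \eqref{eq:sV} hold on all of $[\beta_c,\beta_1]$. The first is Theorem \ref{thm:main} b). The second implies Theorem \ref{thm:typical} a), by Markov's inequality and optimization over $p$.

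For $\beta\in[\beta_0,\beta_c)$, Theorem \ref{thm:crit} a) gives $2\la\beta\bar m(\beta)^2<1+\eps$. Since $\bar m$ is continuous and $M\le\bar m$,
\[
1\le2\la\beta_cM(\beta_c)^2\le1+\eps .
\]
Take logarithms and insert \eqref{eq:expansion}. With $a=a_{\beta_c}$, we find
\[
\ln(2\la\beta_cm_{\beta_c}^2)=-\frac{2a}{1-a}\big(4\la-aK(a)\big)\ga+O(\ga^2).
\]
By \eqref{eq:deriv}, $\beta_c-\beta_*=O(\ga)$. Expanding both sides around $\beta_*$ then gives $\beta_c=\beta_*-\kappa\ga+O(\ga^2)$. We show in Appendix \ref{app:comp} that $\kappa>0$. This proves Theorem \ref{thm:main} a).

For $\beta\ge\beta_1$, monotonicity gives $|M(\beta)-m_\beta|\le1-m_{\beta_1}+O(\ga)$. Letting $\ga\to0$ and then $\beta_1\to\infty$ proves the uniform convergence in c). The rest of c) follows from a). \qed

\section{Final comments}

\noindent Proposition \ref{prop:chain} also gives a rate in the theorem of Imbrie and Newman. Consider the chain with $J(r)=\la/r^2$ for $|r|\ge2$ and a large coupling $J(1)$. Take all sites active, $\zeta=e^{-J(1)/\la}$ and $N=\lfloor\zeta^{-1/56}\rfloor$. Together with \eqref{eq:ACCN}, the proposition gives
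\[
1\le2\la\beta_c\le1+100/N .
\]
We have not tried to optimize the exponent $56$.

Theorem \ref{thm:typical} a) implies that a given interval of length $e^{c\psi^2/\ga}$, with a smaller $c$, is unlikely to contain any block of length $\ga^{-1}$ whose magnetization differs from $m_\beta$ by more than a fixed $\psi$. This holds even at $\beta_c$. We have not identified the best $c$. For $\la\beta m_\beta^2>7$, \cite{CMV} bounds the probability of a minus block, also in finite volume, with an explicit rate given by the free energy of an interface. We do not extend that explicit rate to the rest of the ordered phase.

\appendix

\section{Two computations}\label{app:comp}

\noindent{\em Proof of \eqref{eq:lattice}.}
Let $P=\ga\Ii_{\{-R,\dots,R-1\}}$, a probability on $\Zz$. Then $\sum_r|J(r)-P(r)|\le C\ga$, and both $J$ and $P$ are bounded by $\ga$. Replacing one factor at a time gives, for $j\ge2$,
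\[
|J^{*j}(0)-P^{*j}(0)|\le Cj\ga^2\hat J^{j-2}.
\]
Let $V_1,V_2,\dots$ be independent and uniform on $[-1/2,1/2)$. The variables $X_i=\lfloor V_i/\ga\rfloor$ have law $P$, and
\[
P^{*j}(0)=\ga\,\Pp\Big(-\tfrac12<\ga\sum_{i<j}X_i\le\tfrac12\Big),\qquad u^{*j}(0)=\Pp\Big(\Big|\sum_{i<j}V_i\Big|\le\tfrac12\Big).
\]
The sums $\ga\sum_{i<j}X_i$ and $\sum_{i<j}V_i$ differ by at most $j\ga$, and the second has density at most $1$. So $|P^{*j}(0)-\ga u^{*j}(0)|\le Cj\ga^2$. The errors are summable against $a^{j-2}$, because $a\hat J$ is bounded away from $1$. \qed

\medskip
\noindent{\em Proof that $\kappa>0$.}
Since $u^{*j}(0)\le1$, we have $K(a)\le1/(1-a)$. Put $x=\beta_*m_{\beta_*}$, so that $m_{\beta_*}=\tanh x$. Then
\[
a_*=\frac{2x}{\sinh2x}\le\frac1{1+2x^2/3},\qquad4\la=\frac2{x\tanh x}\ge\frac2{x^2}.
\]
Hence $a_*K(a_*)\le a_*/(1-a_*)\le3/(2x^2)<4\la$. \qed

\section{External conditions}\label{app:bc}

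\noindent We prove Theorem \ref{thm:typical} b). Here $\beta$, $\ga$ and $\la$ are arbitrary, and constants may depend on them and on $L$. The combination of the Lee--Yang theorem with Vitali's theorem is classical. See \cite{LP,MMP} for analyticity of correlations in the field, and \cite{B1} for a related use in inverse-square chains.

For $x\in\La$, let $g_x=\sum_{y\notin\La}J(x-y)>0$ and $\bar g_x=\sum_{y\notin\La}J(x-y)\bar\si_y$. Write $\mu_{\La,f}$ for the measure proportional to $\exp(\beta\sum_xf_x\si_x)\mu_\La^0$. Thus $\mu_{\La,g}=\mu_\La^+$ and $\mu_{\La,\bar g}=\mu_\La(\cdot|\bar\si)$ on the spins in $\La$.

Fix $x$ and set $F_\La(z)=\mu_{\La,zg}(\si_x)$. For real $z\ge1$ we have $F_\La(z)\to M$. Indeed $F_\La(z)\ge\mu_\La^+(\si_x)\ge M$. Conversely, the extra field $(z-1)g$ tends to zero on any fixed finite set $\La'\ni x$ as $\La\uparrow\Zz$. So the FKG inequality gives $\limsup F_\La(z)\le\mu^+_{\La'}(\si_x)$, which decreases to $M$ as $\La'\uparrow\Zz$.

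The Lee--Yang theorem \cite{LY} states that the partition function of a ferromagnet does not vanish when all fields have positive real part. So $F_\La$ is analytic in $\operatorname{Re}z>0$. Adding a real field $v/\beta>0$ at $x$ multiplies the partition function by $\cosh v+F_\La(z)\sinh v$. Hence $F_\La$ omits the half-line $(-\infty,-1)$. By the theorems of Montel and Vitali, $F_\La(z)\to M$ for all $\operatorname{Re}z>0$, and in particular for $z=\alpha$.

Let $g'=\max\{\bar g,\alpha g\}$, so that $\alpha g\le g'\le g$. By the FKG inequality, $\mu_{\La,g'}(\si_x)\to M$ for every $x$, and $\mu_{\La,g'}$ is dominated by $\mu_\La^+$. A monotone coupling then shows that $\mu_{\La,g'}\to\mu^+$.

The sum of $\bar\si_y-\alpha$ over any interval is at least $-4L$. If $x$ is at distance $d>R$ from $\La^c$, summation by parts on the two half-lines of $\La^c$ gives $\bar g_x\ge\alpha g_x-8L\la/d^2$. At most $2R$ sites of $\La$ are closer to $\La^c$. Therefore $\sum_x(g'_x-\bar g_x)\le C$ uniformly in $\La$, and
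\[
\mu_{\La,\bar g}\le e^{2\beta C}\mu_{\La,g'}.
\]
Every limit point of $\mu_\La(\cdot|\bar\si)$ is thus a Gibbs measure that is absolutely continuous with respect to $\mu^+$. Since $\mu^+$ is extremal, the limit point equals $\mu^+$. \qed

\begin{thebibliography}{WLCY}

\bibitem[ACCN]{ACCN} M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman, \emph{Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models}, J. Stat. Phys. 50 (1988), 1--40.

\bibitem[AN]{AN} M. Aizenman, C. M. Newman, \emph{Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models}, Commun. Math. Phys. 107 (1986), 611--647.

\bibitem[B1]{B1} D. Bhattacharya, \emph{Universal critical jump for inverse-square Ising ferromagnets}, arXiv:2610.36131 (2026).

\bibitem[B2]{B2} D. Bhattacharya, \emph{Universal critical relations and nonuniversal scaling in inverse-square Ising chains}, arXiv:2611.11546 (2026).

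\bibitem[CMV]{CMV} M. Cassandro, I. Merola, M. E. Vares, \emph{Study of a long range perturbation of a one-dimensional Kac model}, arXiv:1007.1101 (2010).

\bibitem[Ch]{Ch} S. Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Related Fields 138 (2007), 305--321.

\bibitem[D]{D} R. L. Dobrushin, \emph{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. 15 (1970), 458--486.

\bibitem[DGT]{DGT} H. Duminil-Copin, C. Garban, V. Tassion, \emph{Long-range models in 1D revisited}, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024), 232--241.

\bibitem[FS]{FS} J. Fr\"ohlich, T. Spencer, \emph{The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy}, Commun. Math. Phys. 84 (1982), 87--101.

\bibitem[G]{G} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem[IN]{IN} J. Z. Imbrie, C. M. Newman, \emph{An intermediate phase with slow decay of correlations in one dimensional $1/|x-y|^2$ percolation, Ising and Potts models}, Commun. Math. Phys. 118 (1988), 303--336.

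\bibitem[LP]{LP} J. L. Lebowitz, O. Penrose, \emph{Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems}, Commun. Math. Phys. 11 (1968), 99--124.

\bibitem[LY]{LY} T. D. Lee, C. N. Yang, \emph{Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model}, Phys. Rev. 87 (1952), 410--419.

\bibitem[MMP]{MMP} A. Messager, S. Miracle-Sol\'e, C.-E. Pfister, \emph{On classical ferromagnets with a complex external field}, J. Stat. Phys. 34 (1984), 279--286.

\bibitem[MSV]{MSV} D. H. U. Marchetti, V. Sidoravicius, M. E. Vares, \emph{Oriented percolation in one-dimensional $1/|x-y|^2$ percolation models}, arXiv:math/0506404.

\bibitem[NS]{NS} C. M. Newman, L. S. Schulman, \emph{One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$}, Commun. Math. Phys. 104 (1986), 547--571.

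\bibitem[WLCY]{WLCY} Q. Wang, Z. Li, K. Chen, Z. Yao, \emph{Onset of ferromagnetic order in Ising chains}, arXiv:2611.41391 (2026).

\end{thebibliography}

\end{document}
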